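\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{An elementary proof of the limiting mean density\\
for non-intersecting squared Bessel paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ non-intersecting squared Bessel paths that run from a point $a>0$
to a point $b>0$. Delvaux, Kuijlaars, Rom\'an and Zhang showed that, for generic
parameters, the mean density of the paths at a fixed time converges pointwise to
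the density of the second measure in a constrained vector equilibrium problem.
They used the steepest descent method for a $4\times4$ Riemann--Hilbert problem.
We give a short direct proof, which also covers the critical parameters.
Conditionally on two families of auxiliary lattice particles, the positions form
an orthogonal polynomial ensemble. The variational conditions come from one
integration by parts and from moving one lattice particle to an empty site. A
dilation inequality for Christoffel functions turns weak convergence into
locally uniform convergence.
\end{abstract}

%=====================================================================
\section{Introduction}

Fix $\alpha>-1$. The squared Bessel process with this parameter is the diffusion
on $\R^+=[0,\infty)$ with transition density
\begin{equation}\label{transition}
p_t^\alpha(x,y)=\frac1{2t}\Big(\frac yx\Big)^{\alpha/2}e^{-\frac{x+y}{2t}}
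I_\alpha\Big(\frac{\sqrt{xy}}t\Big),\qquad x,y>0,
\end{equation}
where $I_\alpha$ is the modified Bessel function. Take $n$ copies of it, running
from $a_1<\dots<a_n$ at time $0$ to $b_1<\dots<b_n$ at time $1/(2n)$, and
condition them not to meet. By the Karlin--McGregor formula \cite{KM}, their
positions $\x=(x_1,\dots,x_n)$ at time $t/(2n)$, $0<t<1$, have a joint density
proportional to
\begin{equation}\label{KMformula}
\det\big[p^\alpha_{t/(2n)}(a_k,x_i)\big]_{k,i=1}^n\,
\det\big[p^\alpha_{(1-t)/(2n)}(x_i,b_k)\big]_{k,i=1}^n .
\end{equation}
We write $\mathcal P_n$ for the limit of this probability density as all
$a_k\to a>0$ and all $b_k\to b>0$. It defines a determinantal point process,
whose correlation kernel $K_n$ satisfies
\begin{equation}\label{diagonal}
K_n(x,x)=n\int_{(0,\infty)^{n-1}}\mathcal P_n(x,x_2,\dots,x_n)\,dx_2\cdots dx_n,
\qquad x>0 .
\end{equation}

The model with $b=0$ was analyzed by Kuijlaars, Mart\'inez-Finkelshtein and
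Wielonsky \cite{KMW}. For $a,b>0$, Delvaux, Kuijlaars, Rom\'an and Zhang
\cite{DKRZ} found the pointwise limit of $\frac1nK_n(x,x)$ in terms of a vector
equilibrium problem. Their proof goes through the structure of the minimizer, a
four-sheeted Riemann surface, and the steepest descent analysis of a $4\times4$
Riemann--Hilbert problem. It distinguishes three generic cases. It leaves out
the value $ab=1/4$ and, for $ab<1/4$, the two times at which the paths reach and
leave the origin. The local behavior at the point of tangency for $ab=1/4$ was
later described in \cite{Del,DV}.

The work closest to ours is by Hardy and Kuijlaars \cite{HK2}. For $b=0$ and
$\alpha\ge0$ they wrote the density of the positions as a marginal of a Coulomb
gas with two types of particles, and proved a large deviation principle. In
\cite[Section 1.4.3]{HK2} they pointed out that the same can be done for $b>0$
with three types of particles. That approach gives weak convergence of the
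empirical measure, but says nothing about $K_n(x,x)$ at a given point. Related
weak asymptotics for multiple orthogonal polynomials are in \cite{ALM}.

Our aim is to deduce the pointwise theorem of \cite{DKRZ} from the Coulomb gas
by elementary means, in one argument for all parameters. We use neither
Riemann--Hilbert problems nor large deviations, and we need no advance knowledge
of the minimizer, not even its existence.

%=====================================================================
\section{Statement of results}

\subsection{A vector equilibrium problem}

Put
\[
\kappa_1=\frac{\sqrt a}{t},\qquad \kappa_3=\frac{\sqrt b}{1-t},\qquad
\gamma=\frac1{t(1-t)},\qquad V(x)=\gamma x-2(\kappa_1+\kappa_3)\sqrt x .
\]
For $j=1,3$ let $\rho_j$ be the measure on $\R^-=(-\infty,0]$ with density
$\frac{\kappa_j}\pi|x|^{-1/2}$. Logarithmic potentials and energies \cite{ST}
are denoted by
\[
U^\mu(x)=\int\log\frac1{|x-y|}\,d\mu(y),\qquad I(\mu,\nu)=\int U^\mu\,d\nu,
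\qquad I(\mu)=I(\mu,\mu).
\]
The problem introduced in \cite{DKRZ} is to minimize
\begin{equation}\label{energy}
E(\nu_1,\nu_2,\nu_3)=\sum_{j=1}^3I(\nu_j)-I(\nu_1,\nu_2)-I(\nu_2,\nu_3)
+\int V\,d\nu_2 ,
\end{equation}
where $\nu_2$ is a probability measure on $\R^+$ and, for $j=1,3$, $\nu_j$ is a
measure on $\R^-$ of mass $1/2$ with $\nu_j\le\rho_j$. So that the terms of
\eqref{energy} are finite, it is understood that $\int|V|\,d\nu_2<\infty$ and
that each of the three measures satisfies
\begin{equation}\label{finite}
\int\log(1+|x|)\,d\nu(x)<\infty,\qquad I(\nu)<\infty .
\end{equation}
We call such triples \emph{admissible}.

\subsection{Variational conditions}

Given an admissible triple, set
\[
\Phi_2=2U^{\nu_2}-U^{\nu_1}-U^{\nu_3}+V,\qquad
\Phi_j=2U^{\nu_j}-U^{\nu_2}\quad(j=1,3).
\]
We need only the easy direction of the Euler--Lagrange characterization.

\begin{prop}\label{prop:EL}
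Suppose that an admissible triple satisfies
\begin{align}
\Phi_2(x)&\le\Phi_2(y) &&\text{for all $x,y>0$ with $x\in\supp\nu_2$,}
\label{EL2}\\
\Phi_j(u)&\le\Phi_j(h) &&\text{for all $u,h<0$ with $u\in\supp\nu_j$,
$h\in\supp(\rho_j-\nu_j)$,}\label{ELj}
\end{align}
where $j=1,3$. Then it is the unique minimizer of \eqref{energy}.
\end{prop}

\subsection{Limiting mean distribution}

\begin{thm}\label{thm:main}
Let $\alpha>-1$, $a,b>0$ and $0<t<1$. The vector equilibrium problem has a
unique minimizer $(\mu_1,\mu_2,\mu_3)$. The measure $\mu_2$ has a density that
is continuous on $(0,\infty)$, and
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1nK_n(x,x)=\frac{d\mu_2}{dx}(x),\qquad x>0,
\end{equation}
uniformly on compact subsets of $(0,\infty)$.
\end{thm}

For generic parameters, \eqref{limit} is the main theorem of
\cite[Theorem 2.3]{DKRZ}. The authors of that paper expected it to hold in the
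critical cases too, and Theorem~\ref{thm:main} confirms this. The theorem
includes the soft edges of the support, and $n$ may be even or odd.

The range $x\in\R^+$ in \cite{DKRZ} has to be read as $x>0$, because for fixed
$n$ the function $K_n(x,x)$ behaves like a positive multiple of $x^\alpha$ at the
origin. For $\alpha<0$, for instance, it is infinite at $0$ even when
$0\notin\supp\mu_2$.

\subsection{About the proof of Theorem \ref{thm:main}}

Let $0<\zeta_1<\zeta_2<\cdots$ be the positive zeros of the Bessel function
$J_\alpha$. We use two classical facts, valid for $\alpha>-1$
\cite[Chapter 15]{Wat}:
\begin{equation}\label{zeros}
I_\alpha(z)=\frac{(z/2)^\alpha}{\Gamma(\alpha+1)}
\prod_{k\ge1}\Big(1+\frac{z^2}{\zeta_k^2}\Big),\qquad
\lim_{k\to\infty}(\zeta_{k+1}-\zeta_k)=\pi .
\end{equation}
For $j=1,3$ define a lattice, its counting measure and an entire function, all
depending on $n$:
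\[
\Lambda_j=\Big\{-\Big(\frac{\zeta_k}{2n\kappa_j}\Big)^2:k\ge1\Big\},\qquad
\rho_{j,n}=\frac1n\sum_{u\in\Lambda_j}\delta_u,\qquad
B_j(x)=\prod_{u\in\Lambda_j}\Big(1-\frac xu\Big).
\]
By \eqref{zeros}, $B_j(x)$ is a constant multiple of
$x^{-\alpha/2}I_\alpha(2n\kappa_j\sqrt x)$, and the following hold with
constants $A,c>0$ independent of $n$.
\begin{itemize}
\item[(L1)] $\rho_{j,n}\to\rho_j$ vaguely on $\R^-$.
\item[(L2)] $(\rho_{1,n}+\rho_{3,n})([-y,0])\le A\sqrt y$ for all $y>0$.
\item[(L3)] In a given compact subset of $(-\infty,0)$, the points of
$\Lambda_j$ are at least $c/n$ apart.
\end{itemize}
Let $m=\lfloor n/2\rfloor$ and let $\Delta$ denote the Vandermonde determinant.
For a set $S$ of $m$ negative numbers put
\begin{equation}\label{omega}
\omega(S,\x)=\Delta(S)^2\prod_{u\in S}\frac{|u|}{\prod_{i=1}^n(x_i-u)} .
\end{equation}
The next proposition is the representation of Hardy and Kuijlaars
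\cite[Sections 1.4.3 and 2.2]{HK2}, which builds on work of Coussement and Van
Assche \cite{CVA}. We include its proof.

\begin{prop}\label{prop:gas}
The density $\mathcal P_n$ is the $\x$-marginal of the probability distribution
\begin{equation}\label{gas}
\frac1{Z_n}\,\omega(S_1,\x)\,\omega(S_3,\x)\,\Delta(\x)^2
\prod_{i=1}^nx_i^\alpha e^{-n\gamma x_i}B_1(x_i)B_3(x_i)\,dx_i
\end{equation}
on configurations $(S_1,\x,S_3)$ with $\x\in(0,\infty)^n$, $S_j\subset\Lambda_j$
and $|S_j|=m$.
\end{prop}

\begin{proof}
Up to factors independent of $x$, the rows of the two matrices in
\eqref{KMformula} are the functions $x^\alpha e^{-nx/t}B_1(a_kx/a)$ and
$e^{-nx/(1-t)}B_3(b_kx/b)$. Take divided differences in $\log a_k$ and
$\log b_k$, and put $\theta=x\,d/dx$. The confluent limit is then a constant
multiple of
\[
\det[\theta^{k-1}B_1(x_i)]_{k,i=1}^n\,\det[\theta^{k-1}B_3(x_i)]_{k,i=1}^n
\prod_{i=1}^nx_i^\alpha e^{-n\gamma x_i}.
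\]
The convergence is dominated, since all derivatives of $B_j$ are
$O(e^{C\sqrt x})$. It therefore suffices to show, dropping the index $j$, that
\begin{equation}\label{expansion}
\det[\theta^{k-1}B(x_i)]_{k,i=1}^n=c_n\,\Delta(\x)\prod_{i=1}^nB(x_i)
\sum_{S\subset\Lambda,\ |S|=m}\omega(S,\x),\qquad c_n\neq0 .
\end{equation}

Bessel's equation reads $\theta^2B=n^2\kappa^2xB-\alpha\,\theta B$. Hence
$\theta$ maps each term of the sequence
$B,\ \theta B,\ xB,\ x\theta B,\ x^2B,\dots$ to a nonzero multiple of the next
term plus a combination of earlier terms. So we may use the first $n$ terms of
this sequence as rows. Since $\theta B/B=\sum_{u\in\Lambda}x/(x-u)$, after
division by $B$ the rows are
\[
x^{l}\quad(0\le l<n-m)\qquad\text{and}\qquad
\sum_{u_l\in\Lambda}\frac{x^{l}}{x-u_l}\quad(1\le l\le m).
\]
The series converge absolutely, and we expand the determinant as a sum over
$(u_1,\dots,u_m)\in\Lambda^m$. By subtracting polynomial rows we can replace
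$x^l/(x-u_l)$ with $u_l^l/(x-u_l)$. The Cauchy--Vandermonde determinant formula
then gives the summand as
\[
\pm\frac{\Delta(\x)\,\Delta(u_1,\dots,u_m)}{\prod_{i,l}(x_i-u_l)}
\prod_{l=1}^mu_l^l ,
\]
with a sign depending only on $n$. Summing over the orderings of
$S=\{u_1,\dots,u_m\}$ gives $\pm\Delta(\x)\,\omega(S,\x)$, which proves
\eqref{expansion}.
\end{proof}

We call the points of $\Lambda_j\setminus S_j$ \emph{holes}. To a configuration
we attach the measures
\[
\nu_{2,n}=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad
\nu_{j,n}=\frac1n\sum_{u\in S_j}\delta_u\quad(j=1,3),\qquad
\sigma_n=\sum_{j=1,3}(\rho_{j,n}-\nu_{j,n}).
\]
The denominators in \eqref{omega} cancel factors of $B_j$, and the factors that
remain belong to the holes. Thus, given $S_1$ and $S_3$, the density of $\x$ is
proportional to $\Delta(\x)^2\prod_iW(x_i)$, where
\begin{equation}\label{weight}
W(x)=x^\alpha e^{-nQ(x)},\qquad
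Q(x)=\gamma x-\int\log\Big(1-\frac xh\Big)\,d\sigma(h),
\end{equation}
with $\sigma=\sigma_n$. This is an orthogonal polynomial ensemble in a convex
external field. The convexity is a finite $n$ version of an observation in
\cite[Lemma 3.3]{DKRZ}.

Section~\ref{sec:EL} contains the proof of Proposition~\ref{prop:EL}. In
Section~\ref{sec:pos} we study the ensembles \eqref{weight}: their weak limits
satisfy a condition of the form \eqref{EL2}, and for them weak convergence
implies pointwise convergence. In Section~\ref{sec:neg} we condition on $\x$
instead and obtain \eqref{ELj}. The two parts are combined in
Section~\ref{sec:proof}.

%=====================================================================
\section{Analysis of the vector equilibrium problem}\label{sec:EL}

We use the positivity of logarithmic energy in the following form. If $\mu$ and
$\nu$ satisfy \eqref{finite}, then $\log|x-y|$ is integrable with respect to
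$\mu\otimes\nu$. If they also have the same mass, then $I(\mu-\nu)\ge0$, with
equality only for $\mu=\nu$. See \cite[Theorem 2.5]{CKL} and
\cite[Sections 2.3 and 3.1]{HK1}.

\begin{proof}[Proof of Proposition \ref{prop:EL}]
Let $(\nu_j+\lambda_j)_{j=1}^3$ be a different admissible triple. Each
$\lambda_j$ has total mass zero and no atom at $0$. Completing squares as in
\cite{DKRZ}, we find that the energy changes by
\[
\sum_{j=1}^3\int\Phi_j\,d\lambda_j+\frac12I(\lambda_2)
+\frac14I(\lambda_2-2\lambda_1)+\frac14I(\lambda_2-2\lambda_3).
\]
The last three terms have a strictly positive sum. Let $l_j$ be the supremum of
$\Phi_j$ on $\supp\nu_j\setminus\{0\}$, which is finite by \eqref{EL2} and
\eqref{ELj}. On the set where $\Phi_j>l_j$ we have $\nu_j=0$, so
$\lambda_j\ge0$. By \eqref{EL2}, $\Phi_2\ge l_2$ on $(0,\infty)$. For $j=1,3$,
\eqref{ELj} shows that $\nu_j=\rho_j$ on the set where $\Phi_j<l_j$, so
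$\lambda_j\le0$ there. Hence
$\int\Phi_j\,d\lambda_j=\int(\Phi_j-l_j)\,d\lambda_j\ge0$ for each $j$.
\end{proof}

%=====================================================================
\section{Analysis of the particles on the positive axis}\label{sec:pos}

\subsection{The weights}

Let $\Sigma$ be the set of measures $\sigma$ on $(-\infty,0)$ with
$\sigma([-y,0))\le A\sqrt y$ for all $y>0$. It is closed under vague convergence,
and by (L2) it contains all hole measures $\sigma_n$. For $\sigma\in\Sigma$ and
decreasing $g\ge0$ we have $\int g(|h|)\,d\sigma(h)\le A\int_0^\infty g(s^2)\,ds$.
In particular,
\begin{equation}\label{sigmabounds}
0\le\int\log\Big(1-\frac xh\Big)d\sigma(h)\le\pi A\sqrt x,\qquad
\int\frac{d\sigma(h)}{x-h}\le\frac{\pi A}{2\sqrt x},\qquad x>0 .
\end{equation}
Define $Q$ and $W$ by \eqref{weight}, and put
\[
f(x)=xQ'(x)=\gamma x-\int\frac x{x-h}\,d\sigma(h).
\]
Both $Q$ and $f$ are continuous and convex on $\R^+$, vanish at $0$, and are
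analytic in $\C\setminus\R^-$. Moreover, for $x>0$ and $y\ge0$,
\begin{equation}\label{lipschitz}
\Big|\frac{f(x)-f(y)}{x-y}\Big|
=\Big|\gamma-\int\frac{|h|\,d\sigma(h)}{(x-h)(y-h)}\Big|
\le M(x):=\gamma+\frac{\pi A}{2\sqrt x}.
\end{equation}
If a sequence in $\Sigma$ converges vaguely, then the corresponding functions
$f$ converge uniformly on bounded subsets of $\R^+$. Indeed, the growth bound
makes the contributions of very small and very large $|h|$ uniformly small.

We recall the basic algebraic facts on orthogonal polynomial ensembles
\cite{Deift}. Let $p_0,p_1,\dots$ be the orthonormal polynomials for $W$ on
$\R^+$, and set
\begin{equation}\label{extremal}
k_N(x)=k_N^\sigma(x)=W(x)\sum_{l<N}p_l(x)^2
=\max_{\deg p<N}\frac{p(x)^2W(x)}{\int_0^\infty p^2W},
\end{equation}
where $p$ runs over nonzero real polynomials. The dependence of $W$ on $n$ is
not shown. The function $k_N$ increases with $N$ and has integral $N$. It is the
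one-point function of $N$ particles with density proportional to
$\Delta(\x)^2\prod_iW(x_i)$. For these particles and bounded $g$,
\begin{equation}\label{variance}
\Var\sum_{i=1}^Ng(x_i)=\int|g|^2k_N-\sum_{l,l'<N}\Big|\int g\,p_lp_{l'}W\Big|^2
\le N\|g\|_\infty^2 .
\end{equation}

\subsection{Two inequalities}

The first is a crude restricted range inequality.

\begin{lem}\label{lem:tail}
If $L$ is large enough, then $\int_L^\infty k_{2n}\le e^{-n}$ for all $n\ge1$
and $\sigma\in\Sigma$. Consequently,
\begin{equation}\label{restricted}
(1-e^{-n})\int_0^\infty p^2W\le\int_0^Lp^2W\qquad\text{if }\deg p<2n .
\end{equation}
\end{lem}

\begin{proof}
Expand $p$ in the Legendre polynomials $P_l(2y-3)$ of the interval $[1,2]$.
Since $|P_l(z)|\le(2z)^l$ for $z\ge1$, we get
$p(y)^2\le4n^2(4y)^{4n}\int_1^2p^2$ for $y\ge2$. On $[1,2]$ we have
$W\ge\frac12e^{-2n\gamma}$. By \eqref{sigmabounds} and \eqref{extremal},
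\[
k_{2n}(y)\le8n^2(4y)^{4n}y^\alpha e^{n(2\gamma+\pi A\sqrt y-\gamma y)},
\qquad y\ge2 .
\]
For large $y$ this is at most $e^{-n\gamma y/2}$ for every $n$, which gives the
first claim. The second follows from $p^2W\le k_{2n}\int_0^\infty p^2W$.
\end{proof}

Fix such an $L$. The second inequality is the key to pointwise convergence. It
says that a small dilation of $x$ can be paid for by a small relative increase
in the degree. Multiplying a trial polynomial in \eqref{extremal} by a factor of
low degree is a standard device in the theory of Christoffel functions. See
Totik \cite{Tot} for pointwise asymptotics in the interior of the support when
the external field is fixed. Here the convexity of $f$ lets us take a power of a
linear function as the factor.

\begin{lem}\label{lem:dilation}
Let $0<x\le L$ and $s\ge1$. If $N$ and $d$ are positive integers with
$N+d\le2n$ and $d\ge n(s-1)LM(x)$, then
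\[
(1-e^{-n})\,k_N(x)\le s\,k_{N+d}(sx).
\]
\end{lem}

\begin{proof}
We have $W(sy)/W(y)=s^\alpha e^{ng(y)}$, where
\[
g(y)=Q(y)-Q(sy)=-\int_1^sf(\tau y)\,\frac{d\tau}\tau .
\]
This function is concave, and $|g'(x)|\le(s-1)M(x)$ by \eqref{lipschitz}. Put
\[
r(y)=\Big(1-\frac{n g'(x)}{2d}\,(y-x)\Big)^d .
\]
For $0<y\le L$ the expression in parentheses is positive, and so
\[
r(y)^2\le e^{-ng'(x)(y-x)}\le e^{n(g(x)-g(y))}
=\frac{W(sx)}{W(x)}\,\frac{W(y)}{W(sy)} .
\]
Given $p$ of degree less than $N$, define $q$ by $q(sy)=p(y)r(y)$. Then
$\deg q<N+d$ and $q(sx)=p(x)$. By \eqref{restricted},
\[
(1-e^{-n})\int_0^\infty q^2W\le\int_0^{sL}q^2W
=s\int_0^Lp(y)^2r(y)^2W(sy)\,dy\le s\,\frac{W(sx)}{W(x)}\int_0^\infty p^2W .
\]
The lemma now follows from \eqref{extremal}.
\end{proof}

Suppose that $0<x\le L$, $1<s\le2$ and $n(s-1)LM(x/2)\le d<n$. Apply the lemma
to the pairs of points $(x/\tau,x)$ and $(x,\tau x)$, and integrate over
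$1\le\tau\le s$ with respect to $d\tau/\tau$. This traps the value $k_n(x)$
between two averages:
\begin{equation}\label{sandwich}
\frac{1-e^{-n}}{x\log s}\int_{x/s}^xk_{n-d}\ \le\ k_n(x)\ \le\
\frac{(1-e^{-n})^{-1}}{x\log s}\int_x^{sx}k_{n+d}.
\end{equation}
Taking $d=\lfloor n/2\rfloor$ and a fixed $s$ close to $1$, we obtain for each
compact $J\subset(0,L)$ a constant $C_J$ such that
\begin{equation}\label{bounded}
k_n^\sigma(x)\le C_J\,n,\qquad x\in J,\quad\sigma\in\Sigma,\quad n\ge2 .
\end{equation}

\subsection{Weak limits}

In the rest of this section $n$ tends to infinity along some sequence, and
$\sigma_n\in\Sigma$ are non-random measures that converge vaguely to $\sigma$.
The functions $k_N$ and $f_n$ belong to $\sigma_n$, while $Q$ and $f$ belong to
$\sigma$. By Lemma~\ref{lem:tail}, the measures $\frac1nk_N(x)\,dx$ with
$N\le2n$ are tight, and their weak limits are supported in $[0,L]$. The next
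lemma is the familiar loop equation argument; compare \cite{DKM,Joh,PS}.

\begin{lem}\label{lem:loop}
Suppose that $1\le N=N_n\le2n$ and $\frac1nk_N(x)\,dx\to\mu$ weakly.
\begin{enumerate}
\item[\rm(a)] The measure $\mu$ is absolutely continuous. On $(0,\infty)$ it has
the continuous density
\begin{equation}\label{density}
\frac{d\mu}{dx}=\frac{\sqrt{\max\{4xR_\mu(x)-f(x)^2,\,0\}}}{2\pi x},\qquad
R_\mu(x)=\int\frac{f(x)-f(y)}{x-y}\,d\mu(y).
\end{equation}
\item[\rm(b)] The function $2U^\mu+Q$ is finite on $(0,\infty)$, and it attains
its minimum over $(0,\infty)$ at every point of $\supp\mu\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in\C\setminus\R^+$. Since $\alpha>-1$, the integral of
$\sum_i\partial_{x_i}\big(\frac{x_i}{z-x_i}\Delta(\x)^2\prod_lW(x_l)\big)$ over
$(0,\infty)^N$ vanishes. Carrying out the differentiation gives, for the
$N$-particle ensemble,
\[
z\,\Ex\Big[\Big(\sum_{i=1}^N\frac1{z-x_i}\Big)^2\Big]
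=\Ex\sum_{i=1}^N\frac{nf_n(x_i)-\alpha}{z-x_i}.
\]
The functions $f_n(y)/(z-y)$ are uniformly bounded on $\R^+$ and converge
uniformly on bounded sets. Dividing by $n^2$ and using \eqref{variance} on the
left, we get in the limit
\begin{equation}\label{loop}
zG(z)^2=\int\frac{f(y)}{z-y}\,d\mu(y),\qquad
\text{where } G(z)=\int\frac{d\mu(y)}{z-y}.
\end{equation}
Multiply by $z$ and let $z\uparrow0$. This gives
$\mu(\{0\})^2=f(0)\,\mu(\{0\})=0$.

For $\im z>0$ the right-hand side of \eqref{loop} equals $fG-R_\mu$. So
$H=2zG-f$ satisfies
\[
H^2=f^2-4zR_\mu .
\]
The function on the right is analytic in $\C\setminus\R^-$ and real on
$(0,\infty)$. Near a point of $(0,\infty)$ where it is nonzero, $H$ is one of
its two analytic square roots. At a point where it vanishes, $H$ tends to $0$.
Thus $H$ and $G$ extend continuously to $(0,\infty)$ from above, and each
boundary value $H_+(x)$ is real or purely imaginary. Stieltjes inversion gives
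$d\mu/dx=-\im H_+(x)/(2\pi x)$, which proves (a).

The continuity of $G$ up to the axis also shows that $\Phi=2U^\mu+Q$ is
continuously differentiable on $(0,\infty)$, with $x\Phi'(x)=-\re H_+(x)$. Hence
$\Phi'=0$ wherever the density is positive, and by continuity on all of
$\supp\mu\setminus\{0\}$. On each interval outside the support $\Phi'$ is
non-decreasing, because $U^\mu$ and $Q$ are convex there. Therefore $\Phi'\le0$
to the left and $\Phi'\ge0$ to the right of any point of
$\supp\mu\setminus\{0\}$. This proves (b).
\end{proof}

\subsection{Pointwise limits}

\begin{prop}\label{prop:pointwise}
If $\frac1nk_n(x)\,dx\to\mu$ weakly and $y_n\to y\in(0,L)$, then
$\frac1nk_n(y_n)\to\frac{d\mu}{dx}(y)$.
\end{prop}

\begin{proof}
By \eqref{bounded} we may assume that $\frac1nk_n(y_n)$ has a limit $\ell$. Fix
$0<\delta<1$ and put $d=\lfloor\delta n\rfloor$. Along a subsequence,
$\frac1nk_{n\pm d}(x)\,dx$ converge weakly to measures $\mu_\pm$, which have
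continuous densities on $(0,\infty)$ by Lemma~\ref{lem:loop}. If $s>1$ is close
enough to $1$, then \eqref{sandwich} applies at $y_n$ for all large $n$ and
yields
\[
\frac{\mu_-([y/s,y])}{y\log s}\le\ell\le\frac{\mu_+([y,sy])}{y\log s}.
\]
Letting $s\downarrow1$, we find
$\frac{d\mu_-}{dx}(y)\le\ell\le\frac{d\mu_+}{dx}(y)$. Now $\mu_+-\mu$ and
$\mu-\mu_-$ are positive measures of mass $\delta$. So \eqref{lipschitz} gives
$|R_{\mu_\pm}(y)-R_\mu(y)|\le\delta M(y)$. By \eqref{density}, both bounds on
$\ell$ tend to $\frac{d\mu}{dx}(y)$ as $\delta\to0$.
\end{proof}

%=====================================================================
\section{Analysis of the particles on the negative axis}\label{sec:neg}

Fix $j\in\{1,3\}$. That particles on a lattice lead to a constrained equilibrium
problem goes back to Rakhmanov \cite{Rak} and to Dragnev and Saff \cite{DS}. We
derive \eqref{ELj} directly, from the fact that a typical configuration gains
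little when one particle moves to a hole.

\subsection{Moving a particle to a hole}

No external field confines the particles of $S_j$. Following an idea of
\cite{HK1,HK2}, we therefore work on the compact space $[-\infty,0]$, which we
give the metric
\[
\chi(u,v)=\Big|\frac1{1-u}-\frac1{1-v}\Big|=\frac{|u-v|}{(1-u)(1-v)}\le1 .
\]
Formula \eqref{omega} becomes
\[
\omega(S,\x)=\prod_{\substack{u,v\in S\\u<v}}\chi(u,v)^2\
\prod_{u\in S}\Big(w(u)\prod_{i=1}^n\frac{1-u}{x_i-u}\Big),\qquad
w(u)=\frac{|u|}{(1-u)^{n-2m+2}},
\]
where the exponent $n-2m+2$ is $2$ or $3$. Let $T\subset\Lambda_j$ have $m-1$
elements. As a function of $y\in\Lambda_j\setminus T$, the weight
$\omega(T\cup\{y\},\x)$ is proportional to $w(y)e^{-n\Psi_T(y)}$, where
\[
\Psi_T(y)=\frac2n\sum_{v\in T}\log\frac1{\chi(y,v)}
+\frac1n\sum_{i=1}^n\log\frac{x_i-y}{1-y}.
\]
Given $\x$, we call $S_j$ \emph{stable} if
\begin{equation}\label{stable}
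\Psi_{S_j\setminus\{u\}}(u)\le\Psi_{S_j\setminus\{u\}}(h)+n^{-1/2}
\end{equation}
for every $u\in S_j$ and every hole $h\in\Lambda_j\setminus S_j$ with
$-n\le h\le-1/n$.

\begin{lem}\label{lem:stable}
Under \eqref{gas}, the probability that $S_j$ is not stable is
$O(n^7e^{-\sqrt n})$.
\end{lem}

\begin{proof}
Given $\x$, the law of $S_j$ is proportional to $\omega(\cdot,\x)$. Fix $u$ and
$h$. Suppose that $S$ contains $u$ but not $h$ and violates \eqref{stable}, and
let $S'$ be $S$ with $u$ replaced by $h$. Then
\[
\omega(S,\x)\le e^{-\sqrt n}\,\frac{w(u)}{w(h)}\,\omega(S',\x).
\]
The map $S\mapsto S'$ is injective. So the pair $(u,h)$ causes a violation with
probability at most $e^{-\sqrt n}w(u)/w(h)$. It remains to sum over the pairs.
By \eqref{sigmabounds}, $\sum_uw(u)\le\sum_u(1-u)^{-1}=O(n)$. By (L2) there are
$O(n^{3/2})$ choices of $h$, and each has $1/w(h)\le n(1+n)^3$.
\end{proof}

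\subsection{Limits of stable configurations}

\begin{lem}\label{lem:discrete}
Consider a sequence of configurations with $n\to\infty$, $\x\in(0,L]^n$ and
$S_j$ stable. Suppose that $\nu_{2,n}\to\nu_2$ weakly on $[0,L]$ and
$\nu_{j,n}\to\nu_j$ weakly on $[-\infty,0]$. Then $\nu_j$ is a measure on $\R^-$
of mass $1/2$ with $\nu_j\le\rho_j$, and it satisfies \eqref{finite} and
\eqref{ELj}.
\end{lem}

\begin{proof}
The total mass of $\nu_j$ on $[-\infty,0]$ is $1/2$, and $\nu_j\le\rho_j$ on
$\R^-$ by (L1). For $-\infty\le y<0$ put
\[
\Psi(y)=2\int\log\frac1{\chi(y,v)}\,d\nu_j(v)+\int\log\frac{x-y}{1-y}\,d\nu_2(x).
\]
The second integrand, taken to be $0$ at $y=-\infty$, is continuous on
$[0,L]\times[-\infty,0)$. Let $u\in\supp\nu_j\setminus\{0\}$, where $u=-\infty$
is allowed, and let $h\in\supp(\rho_j-\nu_j)\cap(-\infty,0)$. Such an $h$ exists
because $\rho_j$ has infinite mass. We claim that
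\begin{equation}\label{claim}
\Psi(u)\le\Psi(h)<\infty .
\end{equation}

The value $\Psi(h)$ is finite since $\nu_j$ has a bounded density near $h$. By
weak convergence and (L1), there are particles $u_n\in S_j$ and holes
$h_n\in\Lambda_j\setminus S_j$ with $u_n\to u$ and $h_n\to h$. Put
$T=S_j\setminus\{u_n\}$. Let $\Psi^\varepsilon_T$ and $\Psi^\varepsilon$ be
defined like $\Psi_T$ and $\Psi$, with $\max(\chi,\varepsilon)$ in place of
$\chi$. The integrands are now continuous, so
\[
\Psi_T^\varepsilon(u_n)\to\Psi^\varepsilon(u),\qquad
\Psi_T^\varepsilon(h_n)\to\Psi^\varepsilon(h).
\]
By (L3), the lattice points in a fixed neighborhood of $h$ are at least $c/n$
apart in the metric $\chi$, for some $c>0$. Hence, for small $\varepsilon$ and
large $n$,
\[
\Psi_T(h_n)-\Psi_T^\varepsilon(h_n)
\le\frac4n\sum_{1\le l\le\varepsilon n/c}\log\frac{\varepsilon n}{cl}
\le\frac{4\varepsilon}c\int_0^1\log\frac1s\,ds=\frac{4\varepsilon}c .
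\]
Together with $\Psi_T^\varepsilon(u_n)\le\Psi_T(u_n)$ and \eqref{stable}, this
gives $\Psi^\varepsilon(u)\le\Psi^\varepsilon(h)+4\varepsilon/c$. Letting
$\varepsilon\downarrow0$ proves \eqref{claim}, by monotone convergence.

If $-\infty\in\supp\nu_j$, then \eqref{claim} shows that
$\Psi(-\infty)=2\int\log(1-v)\,d\nu_j(v)$ is finite. If
$-\infty\notin\supp\nu_j$, this integral is trivially finite. So $\nu_j$ has no
mass at $-\infty$, and the first condition in \eqref{finite} holds. The second
holds because $\nu_j\le\rho_j$ and $\int\log^+\frac1{|y-v|}\,d\rho_j(v)$ is
bounded in $y$. Finally, $2\nu_j$ and $\nu_2$ both have mass one, so the terms
$\log(1-y)$ in $\Psi$ cancel. Thus $\Psi-\Phi_j$ is constant on $(-\infty,0)$,
and \eqref{claim} gives \eqref{ELj}.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

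Let $J\subset(0,\infty)$ be compact, and choose $L$ in Lemma~\ref{lem:tail} so
large that $J\subset(0,L)$. Conditioning on $S_1$ and $S_3$ in \eqref{gas} and
using \eqref{diagonal}, we have
\begin{equation}\label{mixture}
K_n(x,x)=\Ex\big[k_n^{\sigma_n}(x)\big]\qquad\text{for every }x>0 .
\end{equation}
Call a configuration \emph{good} if $\x\in(0,L]^n$, both $S_1$ and $S_3$ are
stable, and
\begin{equation}\label{good}
\sum_{l\ge1}2^{-l}\Big(\int e^{-lx}\,d\nu_{2,n}(x)
-\frac1n\int_0^\infty e^{-lx}k_n^{\sigma_n}(x)\,dx\Big)^2\le n^{-1/2}.
\end{equation}
By \eqref{variance}, the left-hand side of \eqref{good} has expectation at most
$1/n$. With Lemmas~\ref{lem:tail} and~\ref{lem:stable}, this shows that a
configuration is good with probability tending to one.

Take any sequence of good configurations with $n\to\infty$. Along a subsequence,
$\nu_{2,n}\to\nu_2$ weakly on $[0,L]$, $\nu_{j,n}\to\nu_j$ weakly on
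$[-\infty,0]$ for $j=1,3$, and $\frac1nk_n^{\sigma_n}(x)\,dx$ converges weakly to
a probability measure on $[0,L]$. By \eqref{good} and the Weierstrass
approximation theorem, this last limit is $\nu_2$.

By Lemma~\ref{lem:discrete}, $\nu_1$ and $\nu_3$ meet the requirements for
admissibility and satisfy \eqref{ELj}. By (L1), $\sigma_n$ converges vaguely to
$\sigma=\rho_1-\nu_1+\rho_3-\nu_3$. Since
$\int\log(1-x/h)\,d\rho_j(h)=2\kappa_j\sqrt x$, the external field
\eqref{weight} of $\sigma$ is
\[
Q=V-U^{\nu_1}-U^{\nu_3}+U^{\nu_1}(0)+U^{\nu_3}(0).
\]
Hence Lemma~\ref{lem:loop}(b) gives \eqref{EL2}. It also shows that $U^{\nu_2}$
is bounded $\nu_2$-almost everywhere, so that $I(\nu_2)<\infty$. By
Proposition~\ref{prop:EL}, the equilibrium problem has a unique minimizer
$(\mu_1,\mu_2,\mu_3)$, and this minimizer is $(\nu_1,\nu_2,\nu_3)$. By
Lemma~\ref{lem:loop}(a), $\mu_2$ has a density that is continuous on
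$(0,\infty)$.

We have shown that every sequence of good configurations has a subsequence to
which Proposition~\ref{prop:pointwise} applies with $\mu=\mu_2$. Since $J$ is
compact, it follows that
\[
\varepsilon_n:=\sup_{\text{good configurations}}\ \sup_{x\in J}\
\Big|\frac1nk_n^{\sigma_n}(x)-\frac{d\mu_2}{dx}(x)\Big|\longrightarrow0 .
\]
For the other configurations we use \eqref{bounded}. Then \eqref{mixture} gives
\[
\sup_{x\in J}\Big|\frac1nK_n(x,x)-\frac{d\mu_2}{dx}(x)\Big|
\le\varepsilon_n+\Big(C_J+\max_J\frac{d\mu_2}{dx}\Big)\,
\mathbb P(\text{not good})\longrightarrow0 ,
\]
and the theorem is proved. \qed

%=====================================================================
\end{document}
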